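\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\var}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Liouville type theorems for Leray profiles\\ of sublinear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the profile $U$ of a backward self-similar solution to the 3D Navier-Stokes equations is constant if $\|U\|_{L^q(B_1(y))}=o(|y|)$ for some $q>1$. Nothing is assumed about the vorticity or the pressure, and the rate $o(|y|)$ is optimal. The space $L^q$ may be replaced by $L\log^\alpha L$ with $\alpha>1$. This extends theorems of Chae-Wolf and Zhang-Zhao. We also exclude nonzero profiles in $\dot B^{-s}_{\infty,\infty}$, $0<s<2$, and we extend Tsai's local energy theorem to solutions whose local kinetic energy blows up almost as fast as $|t|^{-1}$.

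\noindent{\bf keywords:} Navier-Stokes equations, Leray's equation, Liouville theorem, head pressure
\end{abstract}

\section{Introduction}

This paper concerns solutions of the Navier-Stokes equations
\begin{equation}\label{1.1}
\partial_t u+(u\cdot\nabla)u-\Delta u=-\nabla p,\qquad \nabla\cdot u=0\qquad\text{in }\R^3\times(-\infty,0)
\end{equation}
that have the self-similar form proposed by Leray \cite{ler},
\begin{equation}\label{1.2}
u(x,t)=\frac{1}{\sqrt{-2at}}\,U\Big(\frac{x}{\sqrt{-2at}}\Big),\qquad
p(x,t)=\frac{1}{-2at}\,P\Big(\frac{x}{\sqrt{-2at}}\Big),
\end{equation}
with a constant $a>0$. The profiles satisfy
\begin{equation}\label{1.3}
-\Delta U+(U\cdot\nabla)U+a\,y\cdot\nabla U+aU=-\nabla P,\qquad\nabla\cdot U=0\qquad\text{in }\R^3 .
\end{equation}
Weak solutions of \eqref{1.3} in $W^{1,2}_{loc}$ are smooth, so we consider only smooth ones. We write $\Omega=\nabla\times U$, $B_R=B_R(0)$ and $E(R)=\int_{B_R}|\nabla U|^2dy$.

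Ne\v{c}as, R\r{u}\v{z}i\v{c}ka and \v{S}ver\'ak \cite{nec} showed that $U=0$ if $U\in L^3(\R^3)$. Tsai \cite{tsa} showed that $U$ is constant if $U\in L^p(\R^3)$, $3<p\le\infty$, and that $U=0$ if
\begin{equation}\label{1.4}
\sup_{-1<t<0}\int_{B_1}|u(t)|^2dx+\int_{-1}^0\int_{B_1}|\nabla u|^2dxdt<\infty .
\end{equation}
Chae and Wolf \cite{cw} proved that $U$ is constant if
\begin{equation}\label{1.5}
\|U\|_{L^q(B_1(y_0))}+\|\Omega\|_{L^2(B_1(y_0))}=o(|y_0|^{1/2})\quad\text{as }|y_0|\to\infty
\end{equation}
for some $q>0$. They obtained the same conclusion if $\int_{B_1(y_0)\cap\{|U|>c\}}|U|^qdy\to0$ for some $q>\frac32$ and $c>0$. The Morrey spaces $\dot M^{p,l}$, with norm $\sup_{x,r}r^{3/p-3/l}\|U\|_{L^l(B_r(x))}$, were studied by Guevara and Phuc \cite{gp} and by Jiu, Wang and Wei \cite{jww}. Most recently, Zhang and Zhao \cite{zz} proved that $U=0$ in $\dot M^{p,l}$ if $1<l\le p<\infty$, or if $l=1$ and $\frac32<p<\infty$. For $l=1$ and $1\le p\le\frac32$ they need an additional bound on the growth of $E$.

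Throughout the paper we put $\Phi_\alpha(t)=t\log^\alpha(2+t)$ for $t\ge0$. Our first theorem removes the vorticity from \eqref{1.5} and raises the rate to the optimal one.

\begin{thm}\label{thm1}
Let $(U,P)$ be a smooth solution to \eqref{1.3}. Suppose that for some $q>1$
\begin{equation}\label{1.6}
\|U\|_{L^q(B_1(y_0))}=o(|y_0|)\quad\text{as }|y_0|\to\infty,
\end{equation}
or, more generally, that for some $\alpha>1$
\begin{equation}\label{1.7}
\int_{B_1(y_0)}\Phi_\alpha\Big(\frac{|U(y)|}{|y_0|}\Big)dy\to0\quad\text{as }|y_0|\to\infty .
\end{equation}
Then $U$ is constant.
\end{thm}

\begin{rem}
1. For every symmetric trace-free matrix $S$, the pair $U=Sy$, $P=-\frac12|Sy|^2-a\,y\cdot Sy$ solves \eqref{1.3}. Hence $o(|y_0|)$ in \eqref{1.6} cannot be replaced by $\var|y_0|$ for any $\var>0$.

2. Theorem \ref{thm1} contains both criteria of \cite{cw}. For \eqref{1.5} with $q\le1$, use the estimate $\|U\|_{L^2(B_1(y_0))}\le C(\|U\|_{L^q(B_2(y_0))}+\|\Omega\|_{L^2(B_2(y_0))})$ of \cite[Lemma A.1]{cw}. It also contains the Morrey results with $l>1$, in which the $L^l$ norms on unit balls are bounded.
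\end{rem}

The second theorem asks for no uniformity over unit balls, and it restricts $U$ only where $|U|$ is comparable to $|y|$ or larger.

\begin{thm}\label{thm2}
Let $(U,P)$ be a smooth solution to \eqref{1.3}. Suppose that for some $\alpha>1$ and $0\le b<a$
\begin{equation}\label{1.8}
\int_{B_R\cap\{|U|>b|y|\}}\Phi_\alpha(|U|)\,dy=O(R^2)\quad\text{as }R\to\infty .
\end{equation}
Then $U=Sy+U_0$, where $U_0\in\R^3$ and $S$ is a symmetric trace-free matrix of operator norm at most $b$.
\end{thm}

Some restriction on $b$ is necessary. The field $U=(-ay_1-ay_2,\ ay_1-ay_2,\ 2ay_3)$ solves \eqref{1.3} with $P=a^2(y_1^2+y_2^2-4y_3^2)$. It satisfies $|U|\le2a|y|$, but $\Omega\neq0$.

The two theorems have the following consequences.

\begin{cor}\label{cor}
Let $(U,P)$ be a smooth solution to \eqref{1.3}, and let $\alpha>1$.
\begin{itemize}
\item[(i)] If $\int_{B_R}\Phi_\alpha(|U|)dy=O(R^2)$, then $U=0$. In particular this holds if $U\in L\log^\alpha L(\R^3)$.
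\item[(ii)] If $\int_{B_R}|U|^qdy=O(R^{q+1}/\log^\alpha R)$ for some $q>1$, then $U$ is constant, and $U=0$ if $q\le2$.
\item[(iii)] If $U\in B^{-s}_{\infty,\infty}(\R^3)$ for some $0<s<2$, then $U$ is constant. If $U\in\dot B^{-s}_{\infty,\infty}(\R^3)$, then $U=0$. In particular $U=0$ if $U\in BMO^{-1}$, or if $U\in\dot M^{p,1}$ with $\frac32<p<\infty$.
\end{itemize}
\end{cor}

For $q=2$, part (ii) says that \eqref{1.4} may be replaced by
\[
\int_{B_1}|u(t)|^2dx=O\big(|t|^{-1}\,|\log|t||^{-\alpha}\big)\quad\text{as }t\nearrow0 .
\]
The nonzero constant profiles show that only the logarithm could be improved here.

We have not been able to reach $q=1$ in \eqref{1.6}. Whether every profile in $L^1(\R^3)$ vanishes is left open in \cite{zz}, and Corollary \ref{cor}(i) answers this only up to a logarithm. At the endpoint itself we prove that a nonconstant profile would have to grow very fast.

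\begin{thm}\label{thm3}
Let $(U,P)$ be a smooth solution to \eqref{1.3}, and let $-1\le\gamma<1$ and $K>0$. Suppose that one of the following holds for all large $R$:
\begin{itemize}
\item[(i)] $\|U\|_{L^1(B_{2R}\setminus B_R)}\le KR^{1+\gamma}$;
\item[(ii)] $\gamma\ge0$ and $\sup_{|y_0|\le R}\|U\|_{L^1(B_1(y_0))}\le KR^\gamma$.
\end{itemize}
If $U$ is not constant, then $\liminf_{R\to\infty}R^{\gamma-1}\log E(R)\ge c/K$, where $c>0$ is an absolute constant.
\end{thm}

The conditional theorem \cite[Theorem 1.2]{zz} follows from case (i) with $\gamma=2-3/p\le0$.

As in \cite{nec,tsa}, the proofs rest on the head pressure $\Pi=\frac12|U|^2+P+a\,y\cdot U$, which satisfies
\begin{equation}\label{1.9}
\Delta\Pi-(U+ay)\cdot\nabla\Pi=|\Omega|^2\ge0 .
\end{equation}
Tsai's Liouville lemma for \eqref{1.9} (\cite[Lemma 5.1]{tsa}) needs the pointwise bound $|U|\le b|y|$, $b<a$, for large $|y|$. The later papers reduce to it, directly or through \eqref{1.4} or \eqref{1.5}. We never prove such a bound. In Section 2 we show only that the solution grows at most polynomially, with some large exponent. In Section 3 we replace Tsai's barrier by a weighted $L^2$ estimate for $\Pi$, which needs $U/|y|$ to be small only as a quadratic form. Both steps use a modified distance function that is constant on the set where $U$ concentrates.

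Cut-off functions adapted to the coefficients through a choice of good spheres are used in \cite{bs,ad}, and for \eqref{1.3} in \cite{zz}. An energy inequality on thin shells in terms of the $L^1$ mass, together with the counting of good shells, appears in \cite[Section 6]{zz}. Proposition \ref{prop2.4} is a localized and truncated version of that inequality, with a different treatment of the pressure.

\section{Polynomial bounds by means of adapted cut-off functions}

In this section $(U,P)$ is a smooth solution to \eqref{1.3}. We write $E(x_0,r)=\int_{B_r(x_0)}|\nabla U|^2dy$. The Hardy-Littlewood maximal operator is denoted by $\mathsf M$, and for $f\ge0$ we set
\[
\M_\rho f(x)=\sup_{0<s\le\rho}\frac1s\int_{B_s(x)}f\,dy .
\]
Testing \eqref{1.3} with $U\phi$, where $\phi$ is Lipschitz with compact support, gives for every constant $c$
\begin{equation}\label{2.1}
\begin{aligned}
\int|\nabla U|^2\phi={}&-\int U_i\nabla U_i\cdot\nabla\phi+\frac a2\int|U|^2(\phi+y\cdot\nabla\phi)\\
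&+\int\Big(\frac{|U|^2}2+P-c\Big)U\cdot\nabla\phi .
\end{aligned}
\end{equation}
The goal of the section is the following a priori bound.

\begin{thm}\label{thm2.1}
Let $\alpha>1$ and $f_{R,\tau}=(|U|-\tau R^2)_+\ind_{B_{2R}}$. Suppose there is $C_*$ such that for all large $R$ and all $\tau\ge2$
\begin{equation}\label{2.2}
\|f_{R,\tau}\|_{L^1(\R^3)}\le\frac{C_*R^2}{\log^\alpha\tau}\qquad\text{or}\qquad
\sup_x\|f_{R,\tau}\|_{L^1(B_1(x))}\le\frac{C_*R}{\log^\alpha\tau}.
\end{equation}
Then $U$, $\nabla U$, $P$ and $\nabla P$ grow at most polynomially.
\end{thm}

We first construct the modified distance function.

\begin{lem}\label{lem2.2}
Let $x_0\in\R^3$, $\rho,\lambda>0$ and $0<\eta\le1$. Let $f\ge0$ satisfy $\int_{B_{2\rho}(x)}f\le\eta\lambda\rho/20$ for all $x$. Then there is a $2$-Lipschitz function $d$ on $\R^3$ that is locally constant on the open set $G=\{\M_\rho f>\lambda\}$ and satisfies
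\[
|y-x_0|-\eta\rho\le d(y)\le|y-x_0| .
\]
\end{lem}

\begin{proof}
Fix $x$. Each point of $G\cap\overline{B_\rho(x)}$ is the center of a ball of some radius $s\le\rho$ on which the integral of $f$ exceeds $\lambda s$. By Vitali's $5r$-covering lemma, $G\cap\overline{B_\rho(x)}$ is covered by balls whose diameters sum to at most $10\lambda^{-1}\int_{B_{2\rho}(x)}f\le\eta\rho/2$.

Let $\sigma(y,z)$ be the infimum, over polygonal paths from $y$ to $z$, of the length of the part of the path outside $G$. This is a pseudometric, $\sigma(y,z)\le|y-z|$, and $\sigma$ vanishes on each component of $G$.

Consider a path that starts at $x$, stays in $\overline{B_\rho(x)}$ and ends at distance $s$ from $x$. The $1$-Lipschitz function $|\cdot-x|$ takes all values of $[0,s]$ on it. The values taken on $G$ form a set of measure at most $\eta\rho/2$. So the path has length at least $s-\eta\rho/2$ outside $G$. Now cut an arbitrary path from $y$ to $z$ each time it reaches distance $\rho$ from the previous cut. This gives $n$ pieces with $s=\rho$ and a last piece with $s=s_0<\rho$, where $n\rho+s_0\ge|y-z|$. Therefore
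\[
\sigma(y,z)\ge\Big(1-\frac\eta2\Big)|y-z|-\frac{\eta\rho}2\ge\frac{|y-z|-\eta\rho}2 .
\]
Define $d(y)=\inf_z\{|z-x_0|+2\sigma(y,z)\}$. The choice $z=y$ gives the upper bound for $d$, and the last inequality gives the lower bound. The other two properties follow from $|d(y)-d(y')|\le2\sigma(y,y')$.
\end{proof}

The pressure will be estimated with the following weight. The proof follows the argument of Coifman and Rochberg \cite{cr}. We denote the Riesz transforms by $\mathcal R_i$.

\begin{lem}\label{lem2.3}
Let $f\ge0$ be bounded, with $\int_{B_{3\rho}(x)}f\le\lambda\rho$ for all $x$, and let $W=\lambda+\M_\rho f$. Then, with an absolute constant $C$,
\[
\int|\mathcal R_i\mathcal R_jh|^{3/2}W^{-1}dy\le C\int|h|^{3/2}W^{-1}dy .
\]
\end{lem}

\begin{proof}
We claim that for every ball $B=B_t(x)$
\begin{equation}\label{2.3}
\Big(\fint_BW^2\Big)^{1/2}\le C\inf_BW .
\end{equation}
By the hypothesis, $s^{-1}\int_{B_s(z)}f\le W(z)$ for all $s\le3\rho$. Let $t\le\rho$ and $y,z\in B$. If $t<s\le\rho$, then $B_s(y)\subset B_{3s}(z)$, and so $s^{-1}\int_{B_s(y)}f\le3W(z)$. If $s\le t$, then
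\[
\frac1s\int_{B_s(y)}f\le\int_{B_{3t}(z)}\frac{f(\xi)}{|y-\xi|}d\xi .
\]
By Minkowski's inequality, the $L^2$ mean of the right-hand side over $y\in B$ is at most $Ct^{-1}\int_{B_{3t}(z)}f\le CW(z)$. This proves \eqref{2.3} for $t\le\rho$. For $t=\rho$ only the case $s\le t$ occurs, and we get $\fint_BW^2\le C\lambda^2$. By covering, this bound holds for all $t\ge\rho$. Since $W\ge\lambda$, the claim follows.

From \eqref{2.3} we obtain $\fint_BW^{-1}\,(\fint_BW^2)^{1/2}\le C$. Thus $W^{-1}$ is a Muckenhoupt $A_{3/2}$ weight with an absolute constant. A Calder\'on-Zygmund operator is bounded on $L^p(\nu)$ for $\nu\in A_p$, with a bound that depends on $\nu$ only through its $A_p$ constant \cite{cf}.
\end{proof}

We can now prove the basic Caccioppoli inequality.

\begin{prop}\label{prop2.4}
There are absolute constants $\var_0\in(0,1)$ and $N$, and a constant $C=C(a)$, with the following property. Let $x_0\in\R^3$, $0<\rho\le\ell\le r$, $\Lambda\ge0$ and $A=\{r<|y-x_0|<r+\ell\}$. If
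\begin{equation}\label{2.4}
\int_{A\cap B_\rho(x)}(|U|-\Lambda)_+dy\le\var_0\rho\ell\qquad\text{for all }x\in\R^3,
\end{equation}
then
\[
E(x_0,r)\le\tfrac12E(x_0,r+\ell)+CZ^N,
\]
where $Z=1+|x_0|+r+\rho^{-1}+\Lambda+\|U\|_{L^1(B_{r+\ell}(x_0))}$.
\end{prop}

\begin{proof}
Put $B=B_{r+\ell}(x_0)$ and $e=1+E(x_0,r+\ell)$. The absolute exponent $N$ may change from line to line. By the Gagliardo-Nirenberg inequality,
\begin{equation}\label{2.5}
\|U\|_{L^2(B)}^2\le C\|U\|_{L^1(B)}^{4/5}\|\nabla U\|_{L^2(B)}^{6/5}+Cr^{-3}\|U\|_{L^1(B)}^2\le CZ^5e^{3/5}.
\end{equation}

{\it Step 1: the cut-off function.} Let $\theta\in(0,1)$ be an absolute constant, to be fixed at the end. Set
\[
\lambda=\theta\ell,\qquad f=(|U|-\Lambda)_+\ind_A,\qquad W=\lambda+\M_\rho f .
\]
If $\var_0$ is a small absolute multiple of $\theta$, then \eqref{2.4} gives $\int_{B_{3\rho}(x)}f\le\lambda\rho/160$. So Lemma \ref{lem2.3} applies, and so does Lemma \ref{lem2.2} with $\eta=\frac18$. Let
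\[
A'=\{r+\tfrac\ell4<|y-x_0|<r+\tfrac{3\ell}4\},\qquad A''=\{r+\tfrac{3\ell}8\le|y-x_0|\le r+\tfrac{5\ell}8\}.
\]
Take $\phi=\zeta(d)$, where $\zeta=1$ on $(-\infty,r+\frac{3\ell}8]$, $\zeta=0$ on $[r+\frac\ell2,\infty)$, and $\zeta$ is affine in between. Then $\phi=1$ on $B_r(x_0)$, $\phi$ is supported in $B$, and $\nabla\phi$ is supported in $A''$. Moreover $|\nabla\phi|\le16/\ell$, and $\nabla\phi=0$ where $W>2\lambda$. Hence
\begin{equation}\label{2.6}
|\nabla\phi|\le32\,\theta\,W^{-1}\ind_{A''}\quad\text{a.e.}
\end{equation}
By \eqref{2.5}, the first two terms on the right of \eqref{2.1} are at most $CZ^Ne^{4/5}$.

{\it Step 2: the cubic term.} We use Hedberg's argument \cite{hed}. Let $g=\mathsf M(|\nabla U|\ind_B)$, so that $\int g^2\le Ce$. For $x\in A'$ and $0<s\le\rho/4$ we have $B_s(x)\subset A$, and
\[
|U(x)|\le Csg(x)+\fint_{B_s(x)}|U|,\qquad\fint_{B_s(x)}|U|\le\Lambda+Cs^{-2}W(x).
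\]
For $s=\rho/4$ the average is also at most $CZ^4$. The choice $s=\min\{\rho/4,(W(x)/g(x))^{1/3}\}$ gives $|U|^3\le CWg^2+CZ^{12}$ in $A'$. Therefore
\begin{equation}\label{2.7}
\int_{A'}|U|^3W^{-1}\le Ce+C\theta^{-1}Z^{16},
\end{equation}
with an absolute constant $C$.

{\it Step 3: the pressure.} Let $P_1=\mathcal R_i\mathcal R_j(U_iU_j\ind_{A'})$ and $P_2=P-P_1$. By \eqref{2.6}, H\"older's inequality, Lemma \ref{lem2.3} and \eqref{2.7},
\begin{equation}\label{2.8}
\int(|U|^2+|P_1|)\,|U|\,|\nabla\phi|\le C\theta\int_{A'}|U|^3W^{-1}\le C_0\theta e+CZ^{16},
\end{equation}
where $C_0\ge1$ is absolute and independent of $\theta$.

Since $-\Delta P=\partial_i\partial_j(U_iU_j)$, the function $P_2$ is harmonic in $A'$. Let $\chi$ be a standard radial mollifier at scale $\ell/8$. The mean value property gives $\nabla P_2=\chi*\nabla P-\chi*\nabla P_1$ on $A''$. In the first term we insert \eqref{1.3} and move all derivatives onto $\chi$. In the second we use $\|\nabla\mathcal R_i\mathcal R_j\chi\|_{L^\infty}\le C\ell^{-4}$. This yields
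\[
|\nabla P_2|\le CZ^N\big(\|U\|_{L^1(B)}+\|U\|_{L^2(B)}^2\big)\le CZ^Ne^{3/5}\quad\text{on }A''.
\]
Any two points of $A''$ are joined in $A''$ by a path of length at most $Cr$. Hence, for a suitable constant $c$,
\begin{equation}\label{2.9}
\int|P_2-c|\,|U|\,|\nabla\phi|\le CZ^Ne^{3/5}.
\end{equation}

Inserting \eqref{2.8} and \eqref{2.9} into \eqref{2.1}, we get $E(x_0,r)\le C_0\theta e+CZ^Ne^{4/5}$. We fix $\theta=1/(4C_0)$ and apply Young's inequality.
\end{proof}

The next lemma measures how much room is needed to gain a factor $2^{-n}$.

\begin{lem}\label{lem2.5}
There are absolute constants $C_1$ and $N$, and a constant $C=C(a)$, with the following property. Let $1\le R\le r<r+\ell\le2R$, $n\in\N$, $\Lambda\ge0$ and $f=(|U|-\Lambda)_+\ind_{B_{2R}}$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $\ell^2\ge C_1n\|f\|_{L^1(B_{2R}\setminus B_R)}$;
\item[(b)] $\ell\ge C_1(nL+\sqrt{nL})$, where $L=\sup_x\|f\|_{L^1(B_1(x))}$.
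\end{itemize}
Then
\[
E(r)\le2^{-n}E(r+\ell)+C\big(R+n+\ell^{-1}+\Lambda+\|U\|_{L^1(B_{2R})}\big)^N .
\]
\end{lem}

\begin{proof}
Take $C_1=384/\var_0$. We write $Q$ for any quantity of the form of the last term in the assertion.

Let $B_{s+t}(x_0)\subset B_{2R}$, $0<t\le s$ and $k\in\N$, where $k$ and $t^{-1}$ are bounded by some $Q$. We claim that
\begin{equation}\label{2.10}
\int_{B_{s+t}(x_0)\setminus B_s(x_0)}f\le\frac{\var_0t^2}{4k}\quad\Longrightarrow\quad E(x_0,s)\le2^{-k}E(x_0,s+t)+Q .
\end{equation}
Indeed, divide the shell into $2k$ shells of width $t'=t/(2k)$. On at least $k$ of them the integral of $f$ is at most $\var_0t'^2$. On these we use Proposition \ref{prop2.4} with $\rho=t'$, and on the others the monotonicity of $E(x_0,\cdot)$. This proves \eqref{2.10}, and with it case (a).

In case (b), define $\kappa>0$ by $\ell=3n\kappa+\sqrt{n\kappa}$. Then $L\le\var_0\kappa/128$ and $\kappa^{-1}\le Q$. If $\kappa>1$, we apply Proposition \ref{prop2.4} with $x_0=0$ and $\rho=1$ to $n$ consecutive shells of width $\kappa$.

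If $\kappa\le1$, put $k=\min\{n,\lfloor1/\kappa\rfloor\}$ and $t=\frac12\sqrt{k\kappa}\le\frac12$. For every $x$,
\[
\int_{B_{2t}(x)}f\le L\le\frac{\var_0t^2}{32k}\le\frac{\var_0t^2}{4(k+7)} .
\]
So \eqref{2.10} gives $E(x,t)\le2^{-k-7}E(x,2t)+Q$ whenever $B_{2t}(x)\subset B_{2R}$. Let $s+2t\le2R$, and sum this inequality over a maximal $t$-separated subset of $B_s$. The balls $B_t(x)$ cover $B_s$, and no point lies in more than $125<2^7$ of the balls $B_{2t}(x)$. Hence
\[
E(s)\le2^{-k}E(s+2t)+Q .
\]
If $k=n$, we use this once, noting that $2t=\sqrt{n\kappa}\le\ell$. If $k<n$, then $n\kappa>1$ and $k\ge1/(2\kappa)$. We then use it $\lceil n/k\rceil\le3n\kappa$ times, which takes a total width of at most $3n\kappa\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
By \eqref{2.2} with $\tau=2$ we have $\|U\|_{L^1(B_{2R})}\le CR^5$. Let $N$ be as in Lemma \ref{lem2.5}, and put
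\[
n_k=2^k,\qquad\tau_k=2^{n_k/(2N)},\qquad\Lambda_k=\tau_kR^2,\qquad\ell_k=C_2R\,2^{-k(\alpha-1)/2}.
\]
We have $n_k\log^{-\alpha}\tau_k\le C2^{-k(\alpha-1)}$. So, if $C_2$ is large, \eqref{2.2} shows that $(n_k,\Lambda_k,\ell_k)$ satisfies (a) or (b) whenever $\tau_k\ge2$. Since $\alpha>1$, we can choose $k_0$, independent of $R$, with $\tau_{k_0}\ge2$ and $\sum_{k\ge k_0}\ell_k\le R$. Set $r_{k_0}=R$ and $r_{k+1}=r_k+\ell_k$. As $n_k+\ell_k^{-1}\le C\tau_k$, Lemma \ref{lem2.5} gives
\[
E(r_k)\le2^{-n_k}E(r_{k+1})+CR^{5N}2^{n_k/2}.
\]
Since $n_{k_0}+\dots+n_{k-1}=n_k-n_{k_0}$, iteration yields for every $j>k_0$
\[
E(R)\le2^{n_{k_0}-n_j}E(2R)+CR^{5N}\sum_{k\ge k_0}2^{n_{k_0}-n_k/2}.
\]
Letting $j\to\infty$, we obtain $E(R)\le CR^{5N}$. The assertion now follows from Lemma \ref{lemA}.
\end{proof}

\section{A weighted estimate for the head pressure}

For a function $f\ge0$ we define the Kato type norm
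\[
[f]=\sup_x\sum_{k\ge1}2^k\int_{B_{2^{-k}}(x)}f\,dy .
\]
The following form bound is classical (cf.\ \cite{as}). We include the short proof.

\begin{lem}\label{lem3.1}
For all $v\in H^1(\R^3)$ we have $\int fv^2\le C[f]\,\|v\|_{H^1}^2$, with an absolute constant $C$.
\end{lem}

\begin{proof}
By approximation we may assume that $f\not\equiv0$ is bounded with compact support and that $v\in C_c^\infty$. Let $\Gamma(x)=e^{-|x|}/(4\pi|x|)$. Splitting $B_{1/2}(x)$ into dyadic shells and covering its complement by balls of radius $\frac12$, we find $\|\Gamma*f\|_{L^\infty}\le C[f]$. The function $\Psi=\Gamma*f+\|\Gamma*f\|_{L^\infty}$ is positive and satisfies $f\le-\Delta\Psi+\Psi$. Hence
\[
\int\frac{fv^2}\Psi\le\int\Big(2v\nabla v\cdot\frac{\nabla\Psi}\Psi-v^2\frac{|\nabla\Psi|^2}{\Psi^2}+v^2\Big)\le\|v\|_{H^1}^2 .
\]
Since $\Psi\le C[f]$, the lemma follows.
\end{proof}

\begin{prop}\label{prop3.2}
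Let $(U,P)$ be a smooth solution to \eqref{1.3} such that $U$, $\nabla U$, $P$, $\nabla P$ grow at most polynomially, and let $0\le b<a$. Then there are $m>0$, $\eta\in(0,1]$ and $R_1\ge2$ with the following property. Let $R_0\ge R_1$, and let $d$ be a $2$-Lipschitz function with $|y|-\eta\le d(y)\le|y|$. Put
\[
w=\Big(\Pi-\max_{\overline{B_{R_0}}}\Pi\Big)_+,\qquad v=|y|^{-m/2}w,\qquad
F=\Big(\frac{|U|\,|\nabla d|}{|y|}-b\Big)_+\ind_{\{|y|>R_0\}} .
\]
Then $v\in H^1(\R^3)$ and
\begin{equation}\label{3.1}
\|v\|_{H^1}^2\le4m\int Fv^2dy .
\end{equation}
If $v=0$, then $\Omega=0$ and the components of $U$ are harmonic polynomials.
\end{prop}

\begin{proof}
Fix $m$ such that $m(a-b)\ge3a+7$. We also take $m$ so large that, by polynomial growth, all integrals below converge absolutely and integration by parts produces no terms at infinity. Let $\eta=\min\{1,1/(2am)\}$, $\psi=|y|^{-m}$ and $\phi=d^{-m}$. The function $w$ is locally Lipschitz and vanishes on $B_{R_0}$, so only the region $|y|\ge R_0$ matters. In this region
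\[
0\le\phi-\psi\le m\eta(|y|-\eta)^{-m-1},\qquad|\nabla\phi|\le m(|y|-\eta)^{-m-1}|\nabla d| .
\]
Hence, if $R_1\ge m$ is large enough, independently of $d$, we have there
\begin{equation}\label{3.2}
a|y|(\phi-\psi)\le\psi,\qquad|\nabla\phi|\le\psi,\qquad\tfrac12|U|\,|\nabla\phi|\le\big(\tfrac12mb+1+mF\big)\psi .
\end{equation}

Multiplying \eqref{1.9} by $w\phi$ and integrating, we get
\[
\int|\nabla w|^2\phi+\int w\nabla w\cdot\nabla\phi+\int\phi\,w\,(U+ay)\cdot\nabla w\le0 .
\]
Since $\nabla\cdot U=0$ and $\nabla\cdot(y\psi)=(3-m)\psi$,
\[
\int\phi\,w\,U\cdot\nabla w=-\frac12\int w^2U\cdot\nabla\phi,\qquad
\int\psi\,w\,y\cdot\nabla w=\frac{m-3}2\int w^2\psi .
\]
Using these identities, \eqref{3.2} and Young's inequality, we obtain
\begin{align*}
\int|\nabla w|^2\psi+\frac{a(m-3)}2\int w^2\psi
&\le\int w|\nabla w|\big(|\nabla\phi|+a|y|(\phi-\psi)\big)+\frac12\int w^2|U|\,|\nabla\phi|\\
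&\le\frac12\int|\nabla w|^2\psi+\Big(\frac{mb}2+3\Big)\int w^2\psi+m\int Fw^2\psi .
\end{align*}
By the choice of $m$, this gives $\int(|\nabla w|^2+w^2)\psi\le2m\int Fv^2$. Since $R_0\ge m$, we also have $|\nabla v|^2+v^2\le2(|\nabla w|^2+w^2)\psi$. This proves \eqref{3.1}.

If $v=0$, then $\Pi$ attains its maximum over $\R^3$. By \eqref{1.9} and the strong maximum principle, $\Pi$ is constant, and then $\Omega=0$. Thus $\Delta U=-\nabla\times\Omega=0$, and a harmonic function of polynomial growth is a polynomial.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Since $\Phi_\alpha(t)\le C(t+t^q)$, condition \eqref{1.6} implies \eqref{1.7}. So we assume \eqref{1.7}.

Let $R$ be large. By \eqref{1.7} and the local boundedness of $U$, we have $\int_{B_1(x)}\Phi_\alpha(|U|/(4R))\le C$ for every ball $B_1(x)$ that meets $B_{2R}$. On the set $\{|U|>\tau R^2\}$,
\[
|U|\le4R\,\Phi_\alpha\Big(\frac{|U|}{4R}\Big)\log^{-\alpha}\tau .
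\]
Hence the second condition in \eqref{2.2} holds. By Theorem \ref{thm2.1}, Proposition \ref{prop3.2} is applicable. We use it with $b=0$, which fixes $m$, $\eta$ and $R_1$.

Let $\delta,\lambda>0$ be parameters to be chosen below. For $R_0\ge R_1$ put
\[
g=\frac{|U|}{|y|}\ind_{\{|y|>R_0\}},\qquad f=\Phi_\alpha(g),\qquad G=\{\M_1f>\lambda\}.
\]
By \eqref{1.7} and the inequality $\Phi_\alpha(2t)\le C\Phi_\alpha(t)$, we have $\sup_x\int_{B_2(x)}f\le\eta\lambda/20$ once $R_0$ is large. Let $d$ be the function of Lemma \ref{lem2.2} with $x_0=0$ and $\rho=1$. Then $F\le2g\ind_{\R^3\setminus G}$ a.e.

Let $0<s\le\frac12$. If $B_s(x)\subset G$, then $F=0$ on $B_s(x)$. Otherwise $B_s(x)\subset B_{2s}(z)$ for some $z\notin G$, and so $\int_{B_s(x)}f\le2\lambda s$. Separating the sets $\{g\le\delta/s\}$ and $\{g>\delta/s\}$, we obtain in both cases
\[
\int_{B_s(x)}F\le C\delta s^2+\frac{4\lambda s}{\log^\alpha(2+\delta/s)} .
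\]
Consequently
\[
[F]\le C\delta+4\lambda\sum_{k\ge1}\frac1{\log^\alpha(2+2^k\delta)} ,
\]
and the series converges because $\alpha>1$. We choose first $\delta$, then $\lambda$, and then $R_0$, so that \eqref{3.1} and Lemma \ref{lem3.1} give $\|v\|_{H^1}^2\le\frac12\|v\|_{H^1}^2$. Thus $v=0$, and $U$ is harmonic.

Finally, the mean value property and \eqref{1.7} give $|U(y_0)|\le C\|U\|_{L^1(B_1(y_0))}=o(|y_0|)$. Hence $U$ is constant. \qed

\section{Proof of Theorem \ref{thm2}}

For large $R$, the set $B_{2R}\cap\{|U|>\tau R^2\}$ is contained in $\{|U|>b|y|\}$, and on it $|U|\le\Phi_\alpha(|U|)\log^{-\alpha}\tau$. So \eqref{1.8} implies the first condition in \eqref{2.2}, and Theorem \ref{thm2.1} applies.

Fix $b'\in(b,a)$. We use Proposition \ref{prop3.2} with $b'$ in place of $b$, with $d=|y|$, and with $R_0$ large. The constants below do not depend on $R_0$. Write $A_R=B_{2R}\setminus B_R$ and $M(R)=\max_{\overline{B_R}}w$. On $A_R\cap\{F>0\}$ we have $|U|>b'|y|\ge b'R$ and $F\le|U|/R$. Hence \eqref{1.8} gives
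\begin{equation}\label{5.1}
\int_{A_R}F\le\frac{CR}{\log^\alpha R}\qquad(R\ge R_0).
\end{equation}

The function $F$ need not be small in the norm $[\,\cdot\,]$. Instead we use the fact that, by the maximum principle, the value $M(R)$ is reached on every larger sphere. We claim that for each $R\ge R_0$ there is $\mu_R\ge0$, vanishing outside $A_R$, such that
\begin{equation}\label{5.2}
[\mu_R]\le C\log R,\qquad RM(R)^2\le C\int\mu_Rw^2 .
\end{equation}

Choose $\beta\ge1$ such that $|U+ay|\le R^\beta$ on $B_{2R}$ for all large $R$, and put $\delta=R^{-\beta}$. Let $r_j=R+(2j-1)\delta$ for $1\le j\le J=\lfloor R/(2\delta)\rfloor$. By \eqref{1.9} and the maximum principle, there are points $x_j$ with $|x_j|=r_j$ and $w(x_j)\ge M(R)$. The balls $B_\delta(x_j)$ lie in disjoint concentric shells of width $2\delta$ inside $A_R$. Define
\[
\mu_R=\delta^{-2}\sum_{j=1}^J\ind_{B_\delta(x_j)} .
\]
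A ball of radius $s\ge\delta$ meets at most $Cs/\delta$ of these shells. Therefore $\int_{B_s(x)}\mu_R\le C\min\{s,\delta^{-2}s^3\}$ for all $s>0$, which gives the first bound in \eqref{5.2}.

For the second bound we use the local maximum principle \cite[Theorem 9.20]{gt}: if $\Delta h-V\cdot\nabla h\ge0$ and $|V|\le\delta^{-1}$ in $B_\delta(x)$, then $h_+(x)^2\le C\fint_{B_\delta(x)}h_+^2$ with an absolute constant. Applied to $h=\Pi-\max_{\overline{B_{R_0}}}\Pi$, it gives
\[
\int\mu_Rw^2\ge cJ\delta M(R)^2\ge cRM(R)^2 .
\]
This proves \eqref{5.2}.

Now let $\rho_k=2^kR_0$ and $\mu=\sum_{k\ge0}\mu_{2\rho_k}/\log\rho_k$. A ball of radius $\frac12$ meets at most two of the shells $A_{2\rho_k}$, so $[\mu]\le C$. By \eqref{3.1}, \eqref{5.1}, \eqref{5.2} and Lemma \ref{lem3.1},
\[
\|v\|_{H^1}^2\le C\sum_{k\ge0}\frac{\rho_k^{1-m}M(2\rho_k)^2}{\log^\alpha\rho_k}
\le\frac C{\log^{\alpha-1}R_0}\int\mu v^2\le\frac C{\log^{\alpha-1}R_0}\|v\|_{H^1}^2 .
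\]
For large $R_0$ this forces $v=0$. Hence $U$ is a polynomial field with $\nabla\cdot U=0$ and $\nabla\times U=0$.

Suppose that $U$ has degree at least two, or that $U=Sy+U_0$ with $S$ of norm greater than $b$. Then there are $b''>b$ and an open cone in which $|U|>b''|y|$ for large $|y|$. The integral in \eqref{1.8} is then at least $cR^4$, a contradiction. Thus $U=Sy+U_0$ with $S$ of norm at most $b$. The matrix $S$ is symmetric and trace-free because $U$ is free of curl and divergence. \qed

\section{Proof of Corollary \ref{cor}}

(i) Theorem \ref{thm2} with $b=0$ shows that $U$ is constant. A nonzero constant violates the hypothesis.

(ii) Let $b=a/2$. For large $R$, on the set $A_R\cap\{|U|>b|y|\}$ we have $\Phi_\alpha(|U|)\le C|U|^qR^{1-q}\log^\alpha R$. Summing over dyadic shells, we obtain \eqref{1.8}. So $U=Sy+U_0$. The hypothesis forces $S=0$, and also $U_0=0$ if $q\le2$.

(iii) Let $\chi_t$ be a standard mollifier at scale $t$. We use the Besov condition only through the bound
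\begin{equation}\label{6.1}
\|\chi_t*U\|_{L^\infty}\le Ct^{-s}\qquad(0<t\le1).
\end{equation}
As in \cite{jww}, we interpolate between this bound and the Dirichlet integral. Fix $y_0$, and put $R=1+|y_0|$ and $\vartheta=s/(1+s)<\frac23$. For $1\le r<r+\ell\le2$ let
\[
e=1+E(y_0,r+\ell),\qquad g=\mathsf M(|\nabla U|\ind_{B_{r+\ell}(y_0)}),\qquad B=B_{r+\ell/2}(y_0).
\]
By \eqref{6.1}, $|U|\le Ctg+Ct^{-s}$ in $B$ for $0<t\le\ell/2$. The choice $t=\min\{\ell/2,g^{-1/(1+s)}\}$ gives $|U|\le Cg^\vartheta+C\ell^{-2}$. Since $3\vartheta<2$,
\begin{equation}\label{6.2}
L:=\|U\|_{L^3(B)}\le C\ell^{-2}e^{\vartheta/2}.
\end{equation}
For the mean value $c$ of $P$ on $B$ we have $\|P-c\|_{L^{3/2}(B)}\le C\|\nabla P\|_{W^{-1,3/2}(B)}$, by duality from Bogovski\u{\i}'s theorem \cite[Section III.3]{gal}. By \eqref{1.3}, the right-hand side is at most $C(e^{1/2}+L^2+RL)$. Now we use \eqref{2.1} with a standard cut-off function for $B_r(y_0)\subset B$. Together with \eqref{6.2} and Young's inequality, this gives
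\begin{align*}
E(y_0,r)&\le C\ell^{-1}\big(e^{1/2}L+RL^2+L^3\big)\le C\ell^{-7}\big(e^{(1+\vartheta)/2}+Re^\vartheta+e^{3\vartheta/2}\big)\\
&\le\tfrac12E(y_0,r+\ell)+C\ell^{-N}R^{1+s},
\end{align*}
where $N$ depends only on $s$. Iterating from $r=1$ with $\ell_j=1/(2j^2)$, we get $E(y_0,1)\le CR^{1+s}$. The argument for \eqref{6.2}, applied to $B_{1/2}(y_0)\subset B_1(y_0)$, then gives
\[
\|U\|_{L^3(B_{1/2}(y_0))}\le CR^{s/2}=o(|y_0|).
\]
By Theorem \ref{thm1}, $U$ is constant.

In the homogeneous space, \eqref{6.1} holds for all $t>0$, so the constant is zero. The last assertion follows from the embeddings $BMO^{-1}\subset\dot B^{-1}_{\infty,\infty}$ and $\dot M^{p,1}\subset\dot B^{-3/p}_{\infty,\infty}$. \qed

\section{Proof of Theorem \ref{thm3}}

In both cases $\|U\|_{L^1(B_R)}$ grows at most polynomially. Put
\[
n(R)=\Big\lfloor\frac{R^{1-\gamma}}{6C_1K}\Big\rfloor .
\]
For large $R$ we apply Lemma \ref{lem2.5} with $\Lambda=0$, $r=\ell=R$ and $n=n(R)$. In case (i), condition (a) holds. In case (ii), we have $L\le3KR^\gamma$, so $nL\le R/(2C_1)$ and condition (b) holds. Hence there are $C_3\ge1$ and $N_1$ such that for all large $R$
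\begin{equation}\label{7.1}
E(R)\le2^{-n(R)}E(2R)+C_3R^{N_1}.
\end{equation}

Suppose first that $E(R)\le2C_3R^{N_1}$ for all large $R$. By Lemma \ref{lemA}, $\log(2+|U(y)|)\le C\log(2+|y|)$. In case (i), it follows that $\int_{B_R}\Phi_2(|U|)\le CR^{1+\gamma}\log^3R=O(R^2)$, and Corollary \ref{cor}(i) gives $U=0$. In case (ii), the integral in \eqref{1.7} with $\alpha=2$ is $O(|y_0|^{\gamma-1}\log^2|y_0|)$, and Theorem \ref{thm1} shows that $U$ is constant.

So, if $U$ is not constant, there are arbitrarily large $R_0$ with $E(R_0)>2C_3R_0^{N_1}$. Take one for which \eqref{7.1} holds on $[R_0,\infty)$ and $n(R_0)\ge N_1+1$. Let $\rho_k=2^kR_0$. By \eqref{7.1} and induction on $k$,
\[
E(\rho_k)>2C_3\rho_k^{N_1}\qquad\text{and}\qquad E(2\rho_k)\ge2^{n(\rho_k)-1}E(\rho_k)\ge2^{n(\rho_k)} .
\]
For $2\rho_k\le R<4\rho_k$ this gives
\[
\log E(R)\ge n(R/4)\log2\ge\Big(\frac{R^{1-\gamma}}{96C_1K}-1\Big)\log2 ,
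\]
which proves the theorem. \qed

\appendix
\section{Pointwise bounds for the velocity and the pressure}

\begin{lem}\label{lemA}
Let $(U,P)$ be a smooth solution to \eqref{1.3}. If $\|U\|_{L^1(B_R)}$ and $E(R)$ grow at most polynomially, then so do $U$, $\nabla U$, $P$ and $\nabla P$.
\end{lem}

\begin{proof}
Let $X^{k,p}$ be the class of smooth fields whose norms in $W^{k,p}(B_1(y_0))$ grow at most polynomially in $|y_0|$. By hypothesis and Poincar\'e's inequality, $U\in X^{1,2}$. Put $H=(U\cdot\nabla)U+a\,y\cdot\nabla U+aU$. Then
\[
\Delta\Omega=\nabla\times H,\qquad\Delta U=-\nabla\times\Omega .
\]
By the interior $L^p$ estimates for the Laplacian, $H\in X^{k,p}$ with $1<p<\infty$ implies $\Omega\in X^{k+1,p}$ and $U\in X^{k+2,p}$. Using the inequalities of Sobolev and H\"older, we obtain in turn
\begin{align*}
U\in X^{1,2}\subset X^{0,6}&\ \Longrightarrow\ H\in X^{0,3/2}\ \Longrightarrow\ U\in X^{2,3/2}\subset X^{1,3}\\
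&\ \Longrightarrow\ H\in X^{0,2}\ \Longrightarrow\ U\in X^{2,2}\subset X^{1,6}\subset X^{0,\infty}\\
&\ \Longrightarrow\ H\in X^{0,6}\ \Longrightarrow\ U\in X^{2,6}\subset X^{1,\infty}\\
&\ \Longrightarrow\ H\in X^{1,6}\ \Longrightarrow\ U\in X^{3,6}\subset X^{2,\infty}.
\end{align*}
Hence $\nabla P=\Delta U-H\in X^{0,\infty}$. Integration along rays gives the bound for $P$.
\end{proof}

\end{document}
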